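\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\err}{\mathrm{err}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{How many reaction coordinates does an effective dynamics need?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

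\begin{abstract}
The effective dynamics built from conditional expectations is known to be accurate once a good reaction coordinate is given. We determine how accurate it can be when the reaction coordinate $\xi:\R^n\to\R^k$ is chosen optimally. The reference dynamics is an overdamped Langevin equation, at any temperature and with no separation of time scales. For $k\ge4$, we show that a family of observables can be approximated in the energy norm by functions of $k$ coordinates if and only if its Jacobian has rank at most $k$. This is false for $k=3$. We deduce an exact variational formula, and explicit bounds, for the smallest possible error on the slowest relaxation rates. We then prove that four coordinates always suffice up to a change of clock: for every $4\le k<n$, suitable effective dynamics converge in law on path space to the full dynamics accelerated by the factor $(n-1)/(k-1)$. No smaller factor is possible, and no factor at all is possible with two coordinates.
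\end{abstract}

\section{Motivation}

Molecular simulations produce trajectories in a space of very large dimension, whereas the kinetics of interest is usually described with a handful of variables. One has to decide which equation to write for these variables, and how many variables that equation needs. This article is about the second question.

\subsection{Coarse-graining along a given reaction coordinate}

The reference dynamics is
\begin{equation}\label{eq:X}
dX_t=-\nabla V(X_t)\,dt+\sqrt{2\beta^{-1}}\,dW_t,\qquad X_t\in\R^n .
\end{equation}
Its generator is $\cL=-\nabla V\cdot\nabla+\beta^{-1}\Delta$, and it is reversible for the Gibbs measure $d\mu=Z^{-1}e^{-\beta V}dx$. To a reaction coordinate $\xi:\R^n\to\R^k$, Legoll and Leli\`evre~\cite{LL} associate the effective dynamics
\begin{equation}\label{eq:y}
dy_t=b(y_t)\,dt+\sqrt{2\beta^{-1}}\,\sigma(y_t)\,dB_t,
\end{equation}
where $b(z)=\E_\mu[\cL\xi\,|\,\xi=z]$ and $\sigma^2(z)=\E_\mu[\nabla\xi\nabla\xi^T\,|\,\xi=z]$. For $k=1$, they bound the distance between the time marginals of $y_t$ and $\xi(X_t)$, provided that the level sets of $\xi$ mix quickly and are weakly coupled to $\xi$. Pathwise bounds and vector-valued coordinates are treated in~\cite{LLO,DLPSS,LZ}. In all these works $\xi$ is given. The question of finding it is explicitly set aside in~\cite{LL}.

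\subsection{Choosing the reaction coordinate}

The dynamics~\eqref{eq:y} is a Galerkin approximation of~\eqref{eq:X}. Its relaxation rates $\lambda_i^\xi$ are therefore at least the true rates $\lambda_i$~\cite{ZHS}. Exact choices are known if one spends one coordinate per quantity. The first $m$ eigenfunctions reproduce the first $m$ rates~\cite{ZHS}, and the committor reproduces the transition rate between two states~\cite{LVE}.

With fewer coordinates than slow modes, the known results are conditional. In~\cite{BKK}, a low-dimensional transition manifold is assumed to exist. In~\cite{NKBC}, the error is bounded by the distance, in the energy norm, from the eigenfunctions to the functions of $\xi$. Minimizing the spectral error over $\xi$ has been proposed as a definition of optimal coordinates~\cite{ZS}, and serves to train neural networks~\cite{NWN}. To our knowledge, neither the value of this infimum nor the cases where it vanishes were known.

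One obstruction is evident: functions of $k$ coordinates have a Jacobian of rank at most $k$. (Aligning gradients is the basis of the method of~\cite{BMPZ}.) One also expects global obstructions, since the level sets of a low-rank map can seldom be parametrized by $\R^k$. Indeed, a $C^1$ map of low rank need not even be a uniform limit of smooth maps obeying the same rank bound~\cite{GH1}, although this holds in rank one~\cite{GH2}.

\subsection{Statement of the main results and outline}

We obtain the following results for every potential with discrete spectrum, at every temperature.
\begin{itemize}
\item \emph{For $k\ge4$, the rank is the only obstruction.} A Sobolev map is a limit, in the energy norm, of smooth functions of $k$ coordinates if and only if its Jacobian has rank at most $k$ (Theorem~\ref{th:closure}). This fails for $k=3$ (Proposition~\ref{prop:three}).
\item \emph{The best error on the $m$ slowest rates is identified.} For $k\ge4$, it is the value of a variational problem in which $\xi$ no longer appears. It is bounded above and below, with constants independent of the dimension, in terms of the singular values of the Jacobian of the eigenfunctions (Theorem~\ref{th:rates}). For a Morse potential at low temperature, four coordinates give an exponentially small relative error, whatever the number of wells (Corollary~\ref{cor:low}).
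\item \emph{Four coordinates reproduce the whole dynamics, up to a universal change of clock.} For $4\le k<n$, there are reaction coordinates whose effective dynamics, read back in $\R^n$, converge in law on path space to $(X_{ct})_{t\ge0}$, where
\[
c=\frac{n-1}{k-1}
\]
(Theorem~\ref{th:paths}). The constant cannot be lowered, and for $k\le2$ there is no such constant (Proposition~\ref{prop:optimal}).
\end{itemize}

The coordinates that we build oscillate on small scales and may have critical points. We do not claim that they satisfy the hypotheses of~\cite{LL}, or that they are cheap to compute. The lower bounds apply to every reaction coordinate, however it is produced. We do not know whether some finite change of clock is achievable with $k=3$.

Several ideas come from the calculus of variations. Lemma~\ref{lem:triangles} is a version of the Federer--Fleming projection~\cite{Fed}, averaged as in~\cite{HKL}. The passage to a quasiconvex envelope follows Kohn and Strang~\cite{KS}. The constant $c$ comes from matching the coated spheres of~\cite{HaS} with a null Lagrangian inequality of the type used by Lin~\cite{Lin}. Sobolev maps of low rank close to the identity appear in~\cite{FMO,LMP}, without factorization through $\R^k$. Low-dimensional diffusions are known to imitate very general Dirichlet forms when their coefficients are free~\cite{CS}, whereas the coefficients in~\eqref{eq:y} are imposed by $\xi$.

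Section~\ref{sec:setting} defines the effective dynamics for a general smooth $\xi$. Section~\ref{sec:approx} contains the construction of reaction coordinates. It is applied to relaxation rates in Section~\ref{sec:rates} and to the laws of paths in Section~\ref{sec:paths}.

\section{The effective dynamics as a Galerkin approximation}\label{sec:setting}

\subsection{Notation}

We assume throughout that
\[
\textbf{[H]}\qquad V\text{ is smooth, $\mu$ is a probability measure, and $H^1(\mu)$ embeds compactly in $L^2(\mu)$.}
\]
The embedding is compact if, for instance, $\beta|\nabla V|^2-2\Delta V\to\infty$ at infinity. Under \textbf{[H]}, $\mu$ satisfies a Poincar\'e inequality and so has finite moments. In particular, linear maps belong to $H^1(\mu)$. Recall also that $C_c^\infty$ is dense in $H^1(\mu)$.

We write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\mu)$, and
\[
\cE(u,v)=\beta^{-1}\int\nabla u\cdot\nabla v\,d\mu,\qquad \cE(u)=\cE(u,u).
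\]
The eigenvalues of $-\cL$ are $0=\lambda_0<\lambda_1\le\lambda_2\le\dots$, with orthonormal eigenfunctions $\varphi_i$. For $F:\R^n\to\R^m$, the rows of $\nabla F$ are the gradients of the components. The Frobenius norm of a matrix $A$ is $|A|$, and $\delta_k(A)$ is its distance to the matrices of rank at most $k$.

\subsection{Functions of the reaction coordinate}

A \emph{reaction coordinate of dimension $k$} is a smooth map $\xi:\R^n\to\R^k$ with bounded gradient. We set
\[
\cF_k=\{g\circ\xi\ :\ \xi\text{ reaction coordinate of dimension }k,\ g\in C_c^\infty(\R^k;\R^m)\},
\]
where $m$ will be clear from the context, and denote by $\overline{\cF_k}$ the closure of $\cF_k$ in $H^1(\mu;\R^m)$. For any $\xi\in H^1(\mu;\R^k)$, smooth or not, $\cH_\xi$ is the closure in $H^1(\mu)$ of $\{h\circ\xi:h\in C_c^\infty(\R^k)\}$.

\begin{lemma}\label{lem:H}
Let $\xi\in H^1(\mu;\R^k)$.
\begin{enumerate}
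\item[(a)] The space $\cH_\xi$ contains the constants and the components of $\xi$. If $u_1,\dots,u_l\in\cH_\xi$ and $h$ is Lipschitz, then $h(u_1,\dots,u_l)\in\cH_\xi$.
\item[(b)] If $u\in\cH_\xi$, then $\nabla u(x)$ lies in the row space of $\nabla\xi(x)$ for almost every $x$.
\item[(c)] $(\cH_\xi)^m\subset\overline{\cF_k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), mollification and truncation give approximations that converge in $L^2(\mu)$ and are bounded in $H^1(\mu)$, and a closed subspace is weakly closed. Property (b) holds for $h\circ\xi$ and passes to almost everywhere limits. For (c), if $\xi_j\in C_c^\infty$ tends to $\xi$ in $H^1(\mu)$ and $g\in C_c^\infty$, then $g\circ\xi_j\to g\circ\xi$ in $H^1(\mu)$.
\end{proof}

For a reaction coordinate $\xi$, the form $h\mapsto\cE(h\circ\xi)$ closes to a regular, strongly local and conservative Dirichlet form on $L^2(\xi_*\mu)$, whose domain is identified with $\cH_\xi$. The \emph{effective dynamics} is the associated diffusion~\cite{FOT}. This is the weak formulation of~\eqref{eq:y}, see~\cite[Section~2.3]{LL} and~\cite{ZHS}. Its relaxation rates $0=\lambda_0^\xi<\lambda_1^\xi\le\dots$ are the min-max values of $\cE$ on $\cH_\xi$.

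\begin{remark}
Let $k\le n$. By Fubini's theorem, adding a generic small linear map to $\xi$ makes $\nabla\xi$ of rank $k$ almost everywhere, and this changes $g\circ\xi$ arbitrarily little in $H^1(\mu)$. All the coordinates built below can thus be chosen so that the free energy is defined, and $\sigma^2$ is positive definite, $\xi_*\mu$-almost everywhere.
\end{remark}

\section{Approximation by functions of $k$ reaction coordinates}\label{sec:approx}

\subsection{The case $k\ge4$}

\begin{theorem}\label{th:closure}
Let $k\ge4$ and $F\in H^1(\mu;\R^m)$. There are $F_j\in\cF_k$ such that $F_j\to F$ in $L^2(\mu)$ and
\begin{equation}\label{eq:main}
\limsup_{j\to\infty}\int|\nabla F_j-\nabla F|^2\,d\mu\le C_0\int|\nabla F|\,\delta_k(\nabla F)\,d\mu,
\end{equation}
where $C_0$ depends only on $n$. Consequently,
\[
\overline{\cF_k}=\{F\in H^1(\mu;\R^m)\ :\ \nabla F\text{ has rank at most }k\text{ almost everywhere}\}.
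\]
\end{theorem}

Let us explain the role of the number four. After a small perturbation, $F$ is affine of rank at most $k$ on many small cubes. Each cube can be sent to its own region of $\R^k$. In between, we pay a bounded factor in energy to send the space onto a union of triangles. These triangles have to be placed in $\R^k$, where they may cross each other and the images of the cubes. For $k\ge4$ they have zero capacity, and the first lemma shows that the crossings then cost nothing.

\begin{lemma}\label{lem:recovery}
Let $k\ge4$ and let $\Gamma\subset\R^k$ be a finite union of closed segments. Let $\psi\in H^1(\mu)$ take values in $[0,1]$, and let $\zeta\in H^1(\mu;\R^k)$ be bounded. Assume that $\zeta\in(1-\psi)\Gamma$ almost everywhere on $\{\psi>0\}$. Then $\psi\in\cH_{\zeta+\psi z}$ for Lebesgue almost every $z\in\R^k$.
\end{lemma}

\begin{proof}
The affine hull of two segments has dimension at most three, so almost every $z$ lies outside the hulls of all pairs of segments of $\Gamma$. For such a $z$ and each pair, some affine function vanishes on the pair and equals $1$ at $z$. Hence
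\[
H\big((1-t)p+tz\big)=t,\qquad p\in\Gamma,\ t\in[0,1],
\]
defines a Lipschitz function on the cone over $\Gamma$ with apex $z$. Extend it to a Lipschitz function $H:\R^k\to[0,1]$.

Fix $a\in(0,1)$, and let $d_z$ be the distance to the part of the cone where $t\ge a$. Let $\chi_N(r)$ equal $1$ for $r\le e^{-2N}$, equal $0$ for $r\ge e^{-N}$, and be affine in $\ln r$ in between. Let $\gamma_N(r)=(Nr)^{-1}\mathbf 1_{[e^{-2N},e^{-N}]}(r)$, which bounds its slope. Set
\[
h_N=(H-a)_+\,\chi_N(d_z),\qquad \xi=\zeta+\psi z,\qquad e_N=h_N\circ\xi-(\psi-a)_+ .
\]
On $\{\psi>0\}$, the point $\xi$ is on the cone and $H(\xi)=\psi$, so $e_N=0$. On $\{\psi=0\}$ we have $e_N=h_N\circ\zeta$. Two Sobolev functions have the same gradient almost everywhere on the set where they agree. Therefore
\begin{equation}\label{eq:eN}
\|e_N\|_{H^1(\mu)}^2\le C(z)\int(\chi_N^2+\gamma_N^2)\big(d_z(\zeta)\big)\,(1+|\nabla\zeta|^2)\,d\mu,
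\end{equation}
where $C(z)$ depends only on the Lipschitz constant of $H$.

Now let $|y|\le\|\zeta\|_\infty$ and $r\le1$. If $d_z(y)\le r$, then $z$ is within distance $r/a$ of
\[
\{\,(y-(1-t)p)/t\ :\ p\in\Gamma,\ a\le t\le1\,\}.
\]
This set is a finite union of images of a square, under maps whose Lipschitz constants are bounded uniformly in $y$. The set of such $z$ thus has measure at most $Cr^{k-2}\le Cr^2$. Summing over the ranges $e^{-l-1}\le d_z(y)\le e^{-l}$, we get
\[
\int_{\R^k}(\chi_N^2+\gamma_N^2)(d_z(y))\,dz\le Ce^{-2N}+\frac{C}{N^2}\sum_{l=N}^{2N-1}e^{2l+2}e^{-2l}\le\frac CN .
\]
By Fubini's theorem, the integral in~\eqref{eq:eN} tends to $0$ in $L^1(dz)$, hence for almost every $z$ along a subsequence. So $(\psi-a)_+\in\cH_\xi$ for almost every $z$. We conclude by letting $a\to0$ along a sequence.
\end{proof}

The second lemma produces partitions of unity with only three active functions at each point.

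\begin{lemma}\label{lem:triangles}
Let $(p_i)_{i\in I}$ be a finite family of nonnegative $N/\eps$-Lipschitz functions on $\R^n$. Assume that, at each point, at most $N$ of them are nonzero and the largest is at least $1/N$. Then there are random functions $\psi_i\ge0$, almost surely in $H^1(\mu)$, with the following properties. Almost everywhere, $\sum_i\psi_i=1$, at most three $\psi_i$ are nonzero, and $\psi_i=0$ if $p_i=0$. Moreover $\E\sum_i|\nabla\psi_i(x)|^2\le C_N\eps^{-2}$ for almost every $x$.
\end{lemma}

\begin{proof}
Let the $\theta_i$ be independent and uniform on $[1,2]$. Let $\kappa(x)$ be the fourth largest of the numbers $\theta_ip_i(x)$, padded with zeros if necessary. Set
\[
D=\sum_i(\theta_ip_i-\kappa)_+,\qquad \psi_i=(\theta_ip_i-\kappa)_+/D .
\]
Suppose that $D(x)\le r\le1/(2N)$. Then four of the numbers $\theta_ip_i(x)$ are within $r$ of each other, and the corresponding $p_i(x)$ are at least $1/(4N)$. Hence $\mathbb P(D(x)\le r)\le N^4(8Nr)^3$, and $\E D(x)^{-2}\le C_N$. In particular, $1/D\in L^2(\mu)$ almost surely.

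The functions $\kappa$ and $D$ are $C_N/\eps$-Lipschitz. So the gradient of $(\theta_ip_i-\kappa)_+/\max(D,\eta)$ is bounded by $C_N/(\eps D)$, uniformly in $\eta>0$. Letting $\eta\to0$ shows that $\psi_i\in H^1(\mu)$, with the same bound. At almost every point, at most three of the gradients are nonzero.
\end{proof}

We now combine the two lemmas.

\begin{lemma}\label{lem:cubes}
Let $4\le k<n$ and $F\in C_c^\infty(\R^n;\R^m)$. Let $G$ be a finite union of disjoint closed cubes $Q_\alpha$, on each of which $F$ is affine of rank at most $k$. Then there are $F_\eps\in\overline{\cF_k}$ such that $\|F_\eps-F\|_\infty\to0$ and
\[
\limsup_{\eps\to0}\int|\nabla F_\eps-\nabla F|^2\,d\mu\le C_n\int_{\R^n\setminus G}|\nabla F|^2\,d\mu .
\]
\end{lemma}

\begin{proof}
On $Q_\alpha$, $F$ is an affine function of $\pi_\alpha(x)$, where $\pi_\alpha:\R^n\to\R^k$ is an affine map whose linear part has orthonormal rows. Translate the $\pi_\alpha$ so that the closed unit neighbourhoods $B_\alpha$ of the convex sets $\pi_\alpha(Q_\alpha)$ are disjoint. Let $\pi=\pi_\alpha$ on $Q_\alpha$. Then $F=g_0\circ\pi$ on $G$, for a Lipschitz map $g_0$ which is affine on each $B_\alpha$.

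\emph{Step 1: a partition of unity.} Let $\eps$ be small, and set
\[
s=\min\big(1,\eps^{-1}\dist(\cdot,G^c)\big),\qquad
\tau=\min\big(1,(\eps^{-1}\dist(\cdot,G^c)-1)_+\big).
\]
Note that $s=1$ wherever $\tau>0$. Let $\Lambda(y)=(1-|y|_\infty)_+$, in any dimension. We define functions $p_i$ and values $F_i\in\R^m$ for two kinds of indices.
\begin{itemize}
\item The \emph{attached} indices are $i\in\Z^k$. We set $p_i=s\,\Lambda(\pi/\eps-i)$ on $G$ and $p_i=0$ elsewhere, and we keep only the nonzero functions. We set $z_i=\eps i$ and $F_i=g_0(z_i)$.
\item The \emph{free} indices are $i\in\Z^n$, with $p_i(x)=(1-s(x))\Lambda(x/\eps-i)$ and $F_i=F(\eps i)$. To keep the family finite, all those with $\eps i$ outside a ball containing the support of $F$ are merged into one free index. Its function is the maximum of theirs, and its value is $0$.
\end{itemize}
Lemma~\ref{lem:triangles} applies with $N$ depending only on $n$, and yields functions $\psi_i$. Define
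\[
F_\eps=\tau F+(1-\tau)\sum_i\psi_iF_i .
\]

\emph{Step 2: the energy.} Let $L_\eps(x)$ be the supremum of $|\nabla F|$ on the ball of centre $x$ and radius $\sqrt n\,\eps$. For both kinds of indices, $p_i(x)>0$ implies $|F_i-F(x)|\le\sqrt n\,\eps L_\eps(x)$. Since $F_\eps-F=(1-\tau)\sum_i\psi_i(F_i-F)$, we obtain $|F_\eps-F|\le\sqrt n\,\eps L_\eps$ and
\[
\E\int|\nabla F_\eps-\nabla F|^2\,d\mu\le C_n\int_{\{\tau<1\}}L_\eps^2\,d\mu .
\]
The right-hand side tends to $C_n\int_{G^c}|\nabla F|^2d\mu$. We fix a realization for which the integral on the left is at most its expectation.

\emph{Step 3: the reaction coordinate.} Given points $z_i\in\R^k$ for the free indices, set
\[
\xi=\sum_{i\text{ free}}\psi_iz_i+\Xi,\qquad
\Xi=\tau\pi+(1-\tau)\sum_{i\text{ attached}}\psi_iz_i .
\]
Let $i$ be free, and let $\zeta=\xi-\psi_iz_i$, which does not depend on $z_i$. On $\{\psi_i>0\}$ we have $\tau=0$, so $\zeta=\sum_{l\ne i}\psi_lz_l$. This sum has at most two nonzero terms. Thus $\zeta\in(1-\psi_i)\Gamma$ there, where $\Gamma$ is the union of the segments $[z_l,z_{l'}]$ with $l,l'\neq i$.

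We apply Lemma~\ref{lem:recovery} and Fubini's theorem. (The distance from $\psi_i$ to $\cH_\xi$ is upper semicontinuous in the free points, hence measurable.) For almost every choice of the free points, every free $\psi_i$ belongs to $\cH_\xi$. Fix such a choice. Then $w=1-\sum_{i\text{ free}}\psi_i$ and the components of $\Xi$ also belong to $\cH_\xi$.

At each point, either $\tau=0$ or $w=1$. So the weights in the definition of $\Xi$ add up to $w$. Where $w>0$, the point $x$ lies in some $Q_\alpha$, and $\Xi/w$ is a convex combination of points of $B_\alpha$. As $g_0$ is affine on $B_\alpha$,
\[
F_\eps=\sum_{i\text{ free}}\psi_iF_i+w\,g_0(\Xi/w),
\]
where the last term is $0$ if $w=0$. The map $(w,\Xi)\mapsto w\,g_0(\Xi/w)$ is Lipschitz on any cone $\{|\Xi|\le Cw\}$, so it has a Lipschitz extension. Lemma~\ref{lem:H} gives $F_\eps\in(\cH_\xi)^m\subset\overline{\cF_k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:closure}]
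If $k\ge n$, take $\xi(x)=(x,0)$. Let $k<n$. The right-hand side of~\eqref{eq:main} is continuous on $H^1(\mu)$, so a diagonal argument lets us assume that $F\in C_c^\infty$.

Fix $\eta\in(0,1)$, and cover the support of $F$ by finitely many cubes $Q$ of a grid of side $\ell$. Let $x_Q$ be the centre of $Q$ and $A_Q=\nabla F(x_Q)$. Let $B_Q$ be a nearest matrix of rank at most $k$, and put
\[
t_Q=\max\big(\eta,\ \delta_k(A_Q)/|A_Q|\big)\le1,
\]
with $t_Q=\eta$ if $A_Q=0$. Let $Q'$ be the concentric closed cube of side $(1-t_Q/2)\ell$. Take a smooth cutoff $\chi_Q$, supported inside $Q$ and equal to $1$ on $Q'$, with $|\nabla\chi_Q|\le C_n/(t_Q\ell)$. Define
\[
\widetilde F=F+\sum_Q\chi_Q\,\big(F(x_Q)+B_Q(x-x_Q)-F\big).
\]
As $\ell\to0$ with $\eta$ fixed, $\widetilde F\to F$ uniformly. Up to terms tending uniformly to zero, $|\nabla\widetilde F-\nabla F|$ is bounded by $\delta_k(A_Q)$ on $Q'$, and by $C_n|A_Q|$ on $Q\setminus Q'$. For small $\ell$ we also have $\mu(Q\setminus Q')\le C_nt_Q\,\mu(Q)$. With $G=\bigcup Q'$, it follows that
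\[
\int|\nabla\widetilde F-\nabla F|^2d\mu+\int_{G^c}|\nabla\widetilde F|^2d\mu
\le C_n\int\big(|\nabla F|\,\delta_k(\nabla F)+\eta|\nabla F|^2\big)\,d\mu+o(1).
\]
We apply Lemma~\ref{lem:cubes} to $\widetilde F$, and let $\eps$, $\ell$ and $\eta$ tend to zero in this order. This proves~\eqref{eq:main}, and shows that maps of rank at most $k$ belong to $\overline{\cF_k}$. The converse holds because the rank bound passes to almost everywhere limits.
\end{proof}

\subsection{The case $k=3$}

The restriction on $k$ is not an artefact of the proof. The obstruction below is the one behind L.~C.~Young's example of a curve whose double is cheaper to fill (see~\cite{You}).

\begin{proposition}\label{prop:three}
Let $n\ge4$. There is a map $F\in C_c^\infty(\R^n;\R^n)$ of rank at most $3$ which is not in $\overline{\cF_3}$.
\end{proposition}

\begin{proof}
Let $\Sigma\subset\R^n$ be a smooth Klein bottle, and let $p$ be the nearest point projection onto $\Sigma$. Let $\chi$ be a cutoff equal to $1$ near $\Sigma$ and supported in a tubular neighbourhood. The map $F=\chi p$ has rank at most $3$.

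Suppose that $g_j\circ\xi_j\to F$ in $H^1(\mu)$, with $\xi_j$ of dimension $3$. After a smooth truncation, the $g_j$ are uniformly bounded. By Fubini's theorem, there is a small vector $v$ such that, along a subsequence, the restrictions $f_j$ of $g_j\circ\xi_j(\cdot+v)$ to $\Sigma$ converge in $H^1(\Sigma)$ to the diffeomorphism $f=p(\cdot+v)$ of $\Sigma$. This convergence persists if we replace $\xi_j(\cdot+v)|_\Sigma$ by a close enough piecewise linear map in general position.

The image of that map is a cycle modulo $2$ in $\R^3$, so it bounds a polyhedral region $\Omega_j$. The integral cycle $T_j=(g_j)_\#\partial[\Omega_j]$ is the image under $f_j$ of $\Sigma$, cut into pieces and oriented piece by piece. Its mass is bounded, and its mass outside any neighbourhood of $\Sigma$ tends to zero. By the Federer--Fleming compactness theorem~\cite[4.2.17]{Fed}, a subsequence converges in the flat norm to an integral cycle supported in $\Sigma$. This cycle is zero by the constancy theorem, since $\Sigma$ is connected and not orientable.

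On the other hand, $T_j$ equals $(f_j)_\#\Sigma$ modulo $2$. The affine homotopy from $f_j$ to $f$ has volume at most $C\int_\Sigma|f_j-f|(|\nabla f_j|^2+|\nabla f|^2)$, which tends to zero. So $T_j$ converges modulo $2$ to $\Sigma$, which is not zero. This is a contradiction.
\end{proof}

\section{Error estimation in terms of relaxation rates}\label{sec:rates}

\subsection{The relaxed energy}

For $F\in H^1(\mu;\R^m)$, the least energy needed to represent $F$ with $k$ coordinates is
\[
\cJ_k(F)=\inf\Big\{\liminf_j\int|\nabla F_j|^2d\mu\ :\ F_j\in\cF_k,\ F_j\to F\text{ in }L^2(\mu)\Big\}.
\]
By diagonal arguments, $\cJ_k$ is lower semicontinuous in $L^2(\mu)$ and the infimum is attained by a sequence.

A continuous function $\Phi$ on $m\times n$ matrices is \emph{quasiconvex} if $\Phi(A)\le|U|^{-1}\int_U\Phi(A+\nabla h)$ for every $A$, every ball $U$ and every $h\in C_c^\infty(U;\R^m)$. It is then convex along rank-one lines. We use two classical facts~\cite{AF,Dac}, where $U$ is a ball.
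\begin{enumerate}
\item[(F1)] If $\Phi$ is quasiconvex, $0\le\Phi\le C(1+|A|^2)$, and $w\ge0$ is bounded and measurable, then $F\mapsto\int_Uw\,\Phi(\nabla F)$ is weakly lower semicontinuous on $H^1(U)$.
\item[(F2)] Let $W$ be continuous with $|A|^2\le W\le C|A|^2$, and let $QW$ be the largest quasiconvex function below $W$. Let $w$ be continuous and positive on $\overline U$. For $F\in H^1(U)$, there are $F_j\in F+H^1_0(U)$ with $F_j\to F$ in $L^2$ and $\int_Uw\,W(\nabla F_j)\to\int_Uw\,QW(\nabla F)$.
\end{enumerate}
Let $\cQ_k$ be the set of nonnegative quasiconvex functions $\Phi$ of at most quadratic growth such that $\Phi(A)\le|A|^2$ whenever $A$ has rank at most $k$. By (F1) on large balls, for every $k\ge1$,
\begin{equation}\label{eq:lower}
\int\Phi(\nabla F)\,d\mu\le\cJ_k(F)\qquad\text{for all }\Phi\in\cQ_k .
\end{equation}
We define
\[
\Phi_k=\sup\{\Phi:\Phi\in\cQ_k\}.
\]
This function does not depend on $V$ or $\beta$. Since $\cQ_k$ is invariant under rotations and scalings, $\Phi_k$ is homogeneous of degree two and depends only on the singular values. Since $|\cdot|^2\in\cQ_k$, it equals $|A|^2$ on matrices of rank at most $k$.

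\begin{proposition}\label{prop:relax}
For $k\ge4$, we have $\Phi_k\in\cQ_k$, and $\cJ_k(F)=\int\Phi_k(\nabla F)\,d\mu$ for all $F\in H^1(\mu;\R^m)$.
\end{proposition}

\begin{proof}
Let $W(A)=|A|^2+C_0|A|\,\delta_k(A)$. The sequence of Theorem~\ref{th:closure} converges weakly in $H^1(\mu)$, so
\[
\int|\nabla F_j|^2d\mu=\int|\nabla F|^2d\mu+\int|\nabla F_j-\nabla F|^2d\mu+o(1).
\]
Hence $\cJ_k(F)\le\int W(\nabla F)\,d\mu$. By (F2) and the lower semicontinuity of $\cJ_k$, we get $\cJ_k(F)\le\int QW(\nabla F)\,d\mu$ for $F\in C_c^\infty$, and then for all $F$ by density. Since $QW\in\cQ_k$, equality holds by~\eqref{eq:lower}. Taking $F$ linear in~\eqref{eq:lower} now shows that $\Phi\le QW$ for all $\Phi\in\cQ_k$. Thus $\Phi_k=QW$.
\end{proof}

\subsection{Estimation of the relaxed energy}

For $n\times n$ matrices, set $M(A,B)=\tr A\tr B-\tr(AB)$. If $B$ has rank at most $k$, it has at most $k$ nonzero eigenvalues $\nu_i\in\mathbb C$. By Schur's inequality,
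\begin{equation}\label{eq:M}
M(B,B)=\sum_{i\ne l}\nu_i\nu_l\le(k-1)\sum_i|\nu_i|^2\le(k-1)|B|^2 .
\end{equation}
As $M(B,B)$ is a sum of minors, its positive part is quasiconvex. So $M(B,B)_+/(k-1)$ belongs to $\cQ_k$, and~\eqref{eq:lower} gives
\begin{equation}\label{eq:Jid}
\cJ_k(\id)\ge\frac{n(n-1)}{k-1}\qquad\text{for every }k\ge2 .
\end{equation}

\begin{lemma}\label{lem:Phi}
Let $k\ge4$. Let $A$ have singular values $a_1\ge a_2\ge\dots$, and set $S_j=\sum_{i>j}a_i$. Then
\begin{equation}\label{eq:Phibounds}
\max\big(|A|^2,\ S_0^2/k\big)\le\Phi_k(A)\le|A|^2+6\,S_0\min\big(S_k,\ S_0/k\big).
\end{equation}
If $m=n\ge k$, then $\Phi_k(I)=n(n-1)/(k-1)$.
\end{lemma}

\begin{proof}
The convex functions $|A|^2$ and $S_0^2/k$ belong to $\cQ_k$, which gives the lower bound. For the upper bound, we may assume that $\min(m,n)>k$.

Fix $0\le j\le k-2$ and put $l=k-j$. For $r\le\min(m,n)-j$, consider the function
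\[
B\longmapsto\Phi_k\big(\mathrm{diag}(a_1,\dots,a_j)\oplus B\oplus0\big)-(a_1^2+\dots+a_j^2)
\]
of an $r\times r$ block $B$. It is quasiconvex, as one sees with test functions that vary slowly in the other variables. By its quadratic growth, test functions in $H_0^1$ are allowed. Let $\Psi_r(t)$ be its value at $tI_r$. For $r\le l$, we have $\Psi_r(t)=rt^2$.

For $r>l\ge2$, the map $x\mapsto tx/|x|$ is in $H^1$ of the unit ball of $\R^r$, and equals $tx$ on the boundary. Its gradient has $r-1$ singular values equal to $t/|x|$, and the last one is zero. So $\Psi_r(t)$ is at most the mean of $\Psi_{r-1}(t/|x|)$ over the ball. The mean of $|x|^{-2}$ is $r/(r-2)$, and induction gives
\begin{equation}\label{eq:Psi}
\Psi_r(t)\le t^2\,\frac{r(r-1)}{l-1}\qquad\text{for }r\ge l .
\end{equation}
With $j=0$ and~\eqref{eq:Jid}, this gives the value of $\Phi_k(I)$.

On diagonal matrices, $\Phi_k$ is convex in each entry. Replace the $a_i$ with $i>j$ by independent random variables with values in $\{0,a_{j+1}\}$ and means $a_i$. Let $R$ be the number of nonzero ones. By Jensen's inequality and~\eqref{eq:Psi},
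\begin{equation}\label{eq:lam}
\Phi_k(A)-\sum_{i\le j}a_i^2\le a_{j+1}^2\,\E\Big[R+\frac{R(R-1)}{l-1}\Big]\le a_{j+1}S_j+\frac{S_j^2}{k-j-1}.
\end{equation}
For $j=\lfloor k/2\rfloor$, we have $a_{j+1}\le2S_0/k$ and $k-j-1\ge k/4$. Hence $\Phi_k(A)\le|A|^2+6S_0^2/k$.

For $j=0$, \eqref{eq:lam} gives $\Phi_k(A)\le\frac43S_0^2$ for every matrix. Start from the diagonal $(a_1,\dots,a_k,0,\dots,0)$, and raise the remaining entries one at a time to their values $a_i$. By convexity in the $i$-th entry on $[0,S_0]$, each step adds at most $(a_i/S_0)\cdot\frac43(2S_0)^2\le6a_iS_0$. Hence $\Phi_k(A)\le|A|^2+6S_0S_k$.
\end{proof}

\subsection{The best error on the slowest rates}

Fix $m\ge1$. The smallest total relative error that $k$ coordinates can achieve is
\[
\err_k=\inf_\xi\ \sum_{i=1}^m\frac{\lambda_i^\xi-\lambda_i}{\lambda_i},
\]
where $\xi$ ranges over the reaction coordinates of dimension $k$. Call $f=(f_1,\dots,f_m)\in H^1(\mu;\R^m)$ \emph{admissible} if its components are centred and orthonormal in $L^2(\mu)$. Write $\widehat f=(f_i/\sqrt{\beta\lambda_i})_{i\le m}$. Let $J=\nabla\widehat\varphi$, where $\varphi=(\varphi_1,\dots,\varphi_m)$, so that $\int|J|^2d\mu=m$. Let $s_1(x)\ge s_2(x)\ge\dots$ be the singular values of $J(x)$.

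\begin{theorem}\label{th:rates}
For $k\ge4$,
\begin{equation}\label{eq:formula}
\err_k=\min_{f\text{ admissible}}\int\Phi_k(\nabla\widehat f\,)\,d\mu-m,
\end{equation}
and
\begin{equation}\label{eq:bounds}
\Big(1-\frac{\lambda_m}{\lambda_{m+1}}\Big)\int\sum_{i>k}s_i^2\,d\mu\ \le\ \err_k\ \le\ 6\int\Big(\sum_is_i\Big)\Big(\sum_{i>k}s_i\Big)\,d\mu .
\end{equation}
The lower bound holds for every $k\ge1$.
\end{theorem}

In particular, if $k\ge4$ and $\lambda_m<\lambda_{m+1}$, then $k$ coordinates reproduce the first $m$ rates with arbitrary precision \emph{if and only if} the Jacobian of the first $m$ eigenfunctions has rank at most $k$ everywhere. Note that both bounds in~\eqref{eq:bounds} are equilibrium averages, with no constant depending on $n$ or on the energy barriers.

\begin{proof}
The weights $1/\lambda_i$ are nonincreasing. By Ky Fan's principle,
\[
\sum_{i=1}^m\lambda_i^\xi/\lambda_i=\min\Big\{\int|\nabla\widehat f\,|^2d\mu\ :\ f\in(\cH_\xi)^m\text{ admissible}\Big\}.
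\]
For such $f$, Lemma~\ref{lem:H}(b) gives $|\nabla\widehat f\,|^2=\Phi_k(\nabla\widehat f\,)$. This proves the inequality $\ge$ in~\eqref{eq:formula}.

Conversely, let $f$ be admissible, and take a sequence attaining $\cJ_k(\widehat f\,)$. After undoing the normalization, we have families in $(\cH_{\xi_j})^m$ that tend to $f$ in $L^2(\mu)$. Centring and orthonormalizing them changes their energy by $o(1)$. Proposition~\ref{prop:relax} then gives the inequality $\le$. The minimum is attained because of \textbf{[H]}, (F1) and $\Phi_k\ge|\cdot|^2$. Taking $f=\varphi$ and using~\eqref{eq:Phibounds} yields the upper bound in~\eqref{eq:bounds}.

For the lower bound, assume that $\gamma=1-\lambda_m/\lambda_{m+1}>0$. We work in the centred functions of $H^1(\mu)$, with scalar product $\cE$. There, $T=(-\cL)^{-1}$ has the orthonormal eigenvectors $e_i=\varphi_i/\sqrt{\lambda_i}$. Let $P$ be the orthogonal projection onto the centred part of $\cH_\xi$. The eigenvalues of $PTP$ are the $1/\lambda_i^\xi$. With $d_i=1/\lambda_i-1/\lambda_{m+1}$,
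\[
PTP\le\frac1{\lambda_{m+1}}+\sum_{i\le m}d_i\,Pe_i\otimes Pe_i .
\]
The last sum has the same nonzero eigenvalues as $D^{1/2}GD^{1/2}$, where $D=\mathrm{diag}(d_i)$ and $G_{il}=\cE(Pe_i,Pe_l)$. Write the eigenvalues of this matrix, in nonincreasing order, as $\theta_id_i$. Since $G\le I$, we have $\theta_i\le1$. The eigenvalues $1/d_i$ of $D^{-1}$ are nondecreasing, so the rearrangement inequality for traces gives
\[
\sum_i\theta_i\le\tr\big(D^{-1}D^{1/2}GD^{1/2}\big)=\tr G .
\]
By the min-max principle, $\lambda_i/\lambda_i^\xi\le1-(1-\theta_i)\lambda_id_i\le1-\gamma(1-\theta_i)$. Therefore
\[
\sum_{i\le m}\frac{\lambda_i^\xi-\lambda_i}{\lambda_i}\ge\gamma\,(m-\tr G)=\gamma\sum_{i\le m}\cE(e_i-Pe_i)\ge\gamma\int\delta_k(J)^2\,d\mu,
\]
where the last step uses Lemma~\ref{lem:H}(b). Finally, $\delta_k(J)^2=\sum_{i>k}s_i^2$.
\end{proof}

\subsection{A particular case: low temperature}

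\begin{coro}\label{cor:low}
Let $V$ be a Morse function with $m+1\ge2$ local minima. Assume that $V$ and $|\nabla V|$ tend to infinity at infinity, and that $|\nabla^2V|\le C|\nabla V|^2$ outside a compact set. Then there is $a>0$ such that, for every large $\beta$, some reaction coordinate $\xi$ of dimension four satisfies
\[
\lambda_i\le\lambda_i^\xi\le(1+e^{-a\beta})\,\lambda_i,\qquad 1\le i\le m .
\]
\end{coro}

No genericity of the energy levels is required, and the network of wells is arbitrary.

\begin{proof}
The operator $-\cL+\nabla^2V$ on vector fields in $L^2(\mu)$ is, up to a factor and a unitary conjugation, the Witten Laplacian on one-forms. We use the following result of Helffer and Sj\"ostrand~\cite{HS} (see~\cite{HKN} for the case of $\R^n$). There is $a_0>0$ such that, for large $\beta$, we have $\lambda_m\le e^{-a_0\beta}$. Moreover, there are vector fields with pairwise disjoint supports, one for each saddle point of index one, whose span is within distance $e^{-a_0\beta}$ of every normalized eigenfield with eigenvalue at most $e^{-a_0\beta}$.

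The rows of $J$ are such eigenfields, with eigenvalues $\lambda_1,\dots,\lambda_m$. A matrix field whose rows lie in that span has rank at most one at each point. Hence $\int\sum_{i>1}s_i^2\,d\mu\le m\,e^{-2a_0\beta}$. By~\eqref{eq:bounds} and the Cauchy--Schwarz inequality, $\err_4\le6m^2e^{-a_0\beta}$.
\end{proof}

\section{Convergence of the laws of paths}\label{sec:paths}

\subsection{Reproducing the full dynamics}

We now ask for all the rates at once, and for the law of the trajectories. We take $m=n$.

\begin{theorem}\label{th:paths}
Let $4\le k<n$ and $c=(n-1)/(k-1)$. There are reaction coordinates $\xi_j$ of dimension $k$ and smooth maps $g_j:\R^k\to\R^n$ with the following properties.
\begin{enumerate}
\item[(i)] For every $i$, $\lambda_i^{\xi_j}\to c\,\lambda_i$.
\item[(ii)] Let $X_0$ have a density, and let $y^j$ be the effective dynamics along $\xi_j$ started from $\xi_j(X_0)$. Then $g_j(\xi_j(X_t))\to X_t$ in probability, locally uniformly in $t$, and
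\[
\big(g_j(y^j_{t/c})\big)_{t\ge0}\ \longrightarrow\ (X_t)_{t\ge0}\qquad\text{in law on }C([0,\infty);\R^n).
\]
\end{enumerate}
\end{theorem}

So, once $b$ and $\sigma^2$ are divided by $c$, the effective dynamics recovers every bounded, almost surely continuous functional of the path. In particular, it recovers the law of the residence time in any bounded smooth domain. The correction $c$ is the same for all potentials and temperatures.

By Proposition~\ref{prop:relax} and Lemma~\ref{lem:Phi}, we can choose $F_j=g_j\circ\xi_j\in\cF_k$ such that
\begin{equation}\label{eq:opt}
F_j\to\id\ \text{ in }L^2(\mu),\qquad\int|\nabla F_j|^2d\mu\to cn .
\end{equation}
We show that any such sequence works. The next lemma says that optimality determines the limiting diffusion matrix. We write $F_j^a$ for the components of $F_j$.

\begin{lemma}\label{lem:divcurl}
Under~\eqref{eq:opt}, the sequence $|\nabla F_j|^2$ is uniformly integrable with respect to $\mu$. If $u_j\in\cH_{\xi_j}$ converges weakly in $H^1(\mu)$ to $u$, then
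\begin{equation}\label{eq:flux}
\nabla F_j^a\cdot\nabla u_j\to c\,\partial_au\qquad\text{in the sense of distributions},\quad 1\le a\le n .
\end{equation}
\end{lemma}

\begin{proof}
We have $|\nabla F_j|^2=\Phi_k(\nabla F_j)$ and $\Phi_k(I)=cn$. By (F1), $\liminf\int_E|\nabla F_j|^2d\mu\ge cn\,\mu(E)$ for every Borel set $E$. Applying this also to the complement of $E$ and using~\eqref{eq:opt}, we get $\int_E|\nabla F_j|^2d\mu\to cn\,\mu(E)$. So $|\nabla F_j|^2$ converges weakly in $L^1(\mu)$ to $cn$. It is uniformly integrable by the Dunford--Pettis theorem.

For vector fields $U$ and $U'$ in $H^1_{\rm loc}$,
\[
M(\nabla U,\nabla U')=\dive\big(U\dive U'-(\nabla U')\,U\big).
\]
This expression is therefore continuous, as a distribution, under weak $H^1_{\rm loc}$ convergence of both fields. Consider the symmetric bilinear form
\[
q(A,B)=(k-1)\tr(AB^T)-M(A,B).
\]
The function $q(\nabla F_j,\nabla F_j)$ is nonnegative by~\eqref{eq:M}. It tends to $(k-1)cn-n(n-1)=0$ as a distribution, hence in $L^1_{\rm loc}$.

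Let $U_j$ be the field whose $a$-th component is $u_j$ and whose other components vanish. By Lemma~\ref{lem:H}(b), at almost every point, all linear combinations of $\nabla F_j$ and $\nabla U_j$ have rank at most $k$. So $q$ is positive semidefinite on their span, and
\[
|q(\nabla F_j,\nabla U_j)|\le q(\nabla F_j,\nabla F_j)^{1/2}\,q(\nabla U_j,\nabla U_j)^{1/2}\to0\qquad\text{in }L^1_{\rm loc}.
\]
Thus $(k-1)\nabla F_j^a\cdot\nabla u_j$ has the same limit as $M(\nabla F_j,\nabla U_j)$, namely $(n-1)\partial_au$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:paths}]
\emph{Step 1: resolvents.} For $f\in L^2(\mu)$, define $R_jf\in\cH_{\xi_j}$ by
\begin{equation}\label{eq:res}
\langle R_jf,v\rangle+\cE(R_jf,v)=\langle f,v\rangle\qquad\text{for all }v\in\cH_{\xi_j},
\end{equation}
and let $R=(1-c\cL)^{-1}$. Let $f_j\to f$ weakly in $L^2(\mu)$. The sequence $u_j=R_jf_j$ is bounded in $H^1(\mu)$. Along a subsequence, it converges to some $u$, weakly in $H^1(\mu)$ and strongly in $L^2(\mu)$.

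For $h\in C_c^\infty(\R^n)$, take $v=h\circ F_j$ in~\eqref{eq:res}. We have
\[
\cE(u_j,h\circ F_j)=\beta^{-1}\sum_a\int\partial_ah(F_j)\,\nabla F_j^a\cdot\nabla u_j\,d\mu .
\]
By uniform integrability, $|\nabla h(F_j)-\nabla h|\,|\nabla F_j|\to0$ in $L^2(\mu)$. We may thus replace $\partial_ah(F_j)$ by $\partial_ah$, and~\eqref{eq:flux} gives the limit $c\,\cE(u,h)$. Hence $\langle u,h\rangle+c\,\cE(u,h)=\langle f,h\rangle$, that is, $u=Rf$.

We have shown that $R_jf_j\to Rf$ strongly whenever $f_j\to f$ weakly. As $R$ is compact, $R_j\to R$ in operator norm. This proves (i).

\emph{Step 2: finite-dimensional laws.} For $t>0$, let $P_t^j$ be the conditional expectation given $\xi_j$, followed by the semigroup of $y^j$, seen as an operator on $L^2(\mu)$. It is obtained by applying to $R_j$ the function $r\mapsto e^{-t(1/r-1)}$, which is continuous on $[0,1]$ with value $0$ at $0$. So $P_t^j\to e^{ct\cL}$ in operator norm.

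Suppose first that $X_0$ has a bounded density $\rho$ with respect to $\mu$. For bounded continuous $h_l$ and $0\le t_1<\dots<t_p$, with the convention that $P_0^j$ is the identity,
\[
\E\prod_{l=1}^ph_l\big(g_j(y^j_{t_l})\big)=\Big\langle\rho,\ P^j_{t_1}h_1(F_j)\,P^j_{t_2-t_1}h_2(F_j)\cdots P^j_{t_p-t_{p-1}}h_p(F_j)\Big\rangle .
\]
The operators of multiplication by $h_l(F_j)$ converge strongly. So the finite-dimensional laws of $g_j(y^j)$ converge to those of $(X_{ct})$.

\emph{Step 3: tightness.} Since $\rho$ is bounded, it is enough to treat the stationary process. On $[0,T]$, the Lyons--Zheng decomposition~\cite[Theorem~5.7.1]{FOT} reads
\[
g_j(y_t^j)-g_j(y_0^j)=\tfrac12N_t+\tfrac12\big(\widehat N_{T-t}-\widehat N_T\big).
\]
Here $N$ and $\widehat N$ are continuous martingales with the same law, for the forward and backward filtrations. The trace of the bracket of $N$ is $\int_0^t\Gamma_j(y_s^j)\,ds$, where $\Gamma_j\circ\xi_j=2\beta^{-1}\E_\mu[\,|\nabla F_j|^2\,|\,\xi_j]$. For $K>0$ and $s\le t\le T$,
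\[
\int_s^t\Gamma_j(y_r^j)\,dr\le K(t-s)+\int_0^T(\Gamma_j\mathbf 1_{\Gamma_j>K})(y_r^j)\,dr .
\]
By Lemma~\ref{lem:divcurl}, the expectation of the last term tends to $0$ as $K\to\infty$, uniformly in $j$. The brackets are thus tight in $C([0,T])$, and so are the martingales~\cite[Theorem~VI.4.13]{JS}. Hence $g_j(y^j)$ is tight, and converges in law to $(X_{ct})$.

The same decomposition for $X$ shows that $F_j(X)$ is tight. Since $F_j(X_t)-X_t\to0$ in probability for each $t$, this convergence is locally uniform in $t$. Finally, any initial density is a limit, in total variation, of laws with bounded $\rho$. This proves (ii).
\end{proof}

\subsection{Optimality}

\begin{proposition}\label{prop:optimal}
Let $n\ge3$, $k\ge1$ and $c'>0$. Let $\xi_j$ be reaction coordinates of dimension $k$, and let $g_j$ be measurable maps such that $g_j\circ\xi_j\to\id$ in $\mu$-probability. Assume that, when $X_0$ has law $\mu$, the pair $(g_j(y_0^j),g_j(y_t^j))$ converges in law to $(X_0,X_{c't})$ for every $t$. Then
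\[
k\ge3\qquad\text{and}\qquad c'\ge\frac{n-1}{k-1}.
\]
\end{proposition}

\begin{proof}
Define $P_t^j$ and $R_j$ as above. Testing against bounded continuous functions, we see that $P_t^j\to e^{c't\cL}$ in the weak operator topology. By Laplace transform, $R_j\to(1-c'\cL)^{-1}$ in the same sense.

Let $u$ be in the domain of $\cL$, and set $f=(1-c'\cL)u$ and $u_j=R_jf$. The $u_j$ are bounded in $H^1(\mu)$, so $u_j\to u$ in $L^2(\mu)$ by \textbf{[H]}. Moreover,
\[
\cE(u_j)=\langle f-u_j,u_j\rangle\to c'\cE(u).
\]
Applying this to each component and using Lemma~\ref{lem:H}(c), we obtain $\cJ_k(U)\le c'\int|\nabla U|^2d\mu$ for a set of $U$ which is dense in $H^1(\mu;\R^n)$. By lower semicontinuity, $\cJ_k(\id)\le c'n$. For $k\ge2$, the bound on $c'$ follows from~\eqref{eq:Jid}.

It remains to show that $\cJ_k(\id)=\infty$ for $k\le2$. Otherwise, there are continuous maps $\eta_j:\R^n\to\R^2$ and smooth maps $F_j$, each factoring through $\eta_j$, which are bounded in $H^1(\mu)$ and tend to $\id$ in $L^2(\mu)$. Let $K\subset\R^n$ be a complete graph on five vertices, embedded with straight edges. By Fubini's theorem and Fatou's lemma, there are a translate of $K$ and a subsequence such that, on each edge, $F_j$ is bounded in $H^1$ and tends to $\id$ in $L^2$. The convergence is then uniform on this graph.

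For large $j$, disjoint edges therefore have disjoint images under $F_j$, hence under $\eta_j$. This contradicts the van Kampen--Flores theorem~\cite{Mat}: every continuous map from the complete graph on five vertices to the plane makes two disjoint edges meet.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} E. Acerbi and N. Fusco, Semicontinuity problems in the calculus of variations, \emph{Arch. Rational Mech. Anal.} 86 (1984).
\bibitem{BMPZ} D. Bigoni, Y. Marzouk, C. Prieur and O. Zahm, Nonlinear dimension reduction for surrogate modeling using gradient information, arXiv:2102.10351.
\bibitem{BKK} A. Bittracher, P. Koltai, S. Klus, R. Banisch, M. Dellnitz and C. Sch\"utte, Transition manifolds of complex metastable systems, arXiv:1704.08927.
\bibitem{CS} M. Camar-Eddine and P. Seppecher, Closure of the set of diffusion functionals with respect to the Mosco-convergence, \emph{Math. Models Methods Appl. Sci.} 12 (2002).
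\bibitem{Dac} B. Dacorogna, \emph{Direct Methods in the Calculus of Variations}, 2nd ed., Springer, 2008.
\bibitem{DLPSS} M. H. Duong, A. Lamacz, M. A. Peletier, A. Schlichting and U. Sharma, Quantification of coarse-graining error in Langevin and overdamped Langevin dynamics, arXiv:1712.09920.
\bibitem{FMO} D. Faraco, C. Mora-Corral and M. Oliva, Sobolev homeomorphisms with gradients of low rank via laminates, arXiv:1603.04047.
\bibitem{Fed} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.
\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.
\bibitem{GH1} P. Goldstein and P. Haj{\l}asz, $C^1$ mappings in $\R^5$ with derivative of rank at most 3 cannot be uniformly approximated by $C^2$ mappings with derivative of rank at most 3, arXiv:1804.08289.
\bibitem{GH2} P. Goldstein and P. Haj{\l}asz, Smooth approximation of mappings with rank of the derivative at most 1, arXiv:2205.09941.
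\bibitem{HKL} R. Hardt, D. Kinderlehrer and F.-H. Lin, Stable defects of minimizers of constrained variational principles, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 5 (1988).
\bibitem{HaS} Z. Hashin and S. Shtrikman, A variational approach to the theory of the effective magnetic permeability of multiphase materials, \emph{J. Appl. Phys.} 33 (1962).
\bibitem{HKN} B. Helffer, M. Klein and F. Nier, Quantitative analysis of metastability in reversible diffusion processes via a Witten complex approach, \emph{Mat. Contemp.} 26 (2004).
\bibitem{HS} B. Helffer and J. Sj\"ostrand, Puits multiples en m\'ecanique semi-classique IV: \'etude du complexe de Witten, \emph{Comm. Partial Differential Equations} 10 (1985).
\bibitem{JS} J. Jacod and A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.
\bibitem{KS} R. V. Kohn and G. Strang, Optimal design and relaxation of variational problems I--III, \emph{Comm. Pure Appl. Math.} 39 (1986).
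\bibitem{LL} F. Legoll and T. Leli\`evre, Effective dynamics using conditional expectations, \emph{Nonlinearity} 23 (2010), arXiv:0906.4865.
\bibitem{LLO} F. Legoll, T. Leli\`evre and S. Olla, Pathwise estimates for an effective dynamics, arXiv:1605.02644.
\bibitem{LZ} T. Leli\`evre and W. Zhang, Pathwise estimates for effective dynamics: the case of nonlinear vectorial reaction coordinates, arXiv:1805.01928.
\bibitem{Lin} F.-H. Lin, A remark on the map $x/|x|$, \emph{C. R. Acad. Sci. Paris S\'er. I} 305 (1987).
\bibitem{LMP} Z. Liu, J. Mal\'y and M. R. Pakzad, Approximation by mappings with singular Hessian minors, arXiv:1710.09492.
\bibitem{LVE} J. Lu and E. Vanden-Eijnden, Exact dynamical coarse-graining without time-scale separation, arXiv:1404.4729.
\bibitem{Mat} J. Matou\v sek, \emph{Using the Borsuk--Ulam Theorem}, Springer, 2003.
\bibitem{NWN} V. Nateghi, H. Wu and F. N\"uske, Deep learning of kinetics-preserving reaction coordinates, arXiv:2612.42690.
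\bibitem{NKBC} F. N\"uske, P. Koltai, L. Boninsegna and C. Clementi, Spectral properties of effective dynamics from conditional expectations, arXiv:1901.01557.
\bibitem{You} R. Young, Quantitative nonorientability of embedded cycles, \emph{Duke Math. J.} 167 (2018).
\bibitem{ZHS} W. Zhang, C. Hartmann and C. Sch\"utte, Effective dynamics along given reaction coordinates, and reaction rate theory, \emph{Faraday Discuss.} 195 (2016).
\bibitem{ZS} W. Zhang and C. Sch\"utte, On finding optimal collective variables for complex systems by minimizing the deviation between effective and full dynamics, arXiv:2405.02001.
\end{thebibliography}

\end{document}
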